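\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\tr}{\operatorname{tr}}

\title[Sandwich classification via columns]{Sandwich classification for $GL_n(R)$, $O_{2n}(R)$ and $U_{2n}(R,\Lambda)$ via columns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be a commutative ring, $n\geq 3$ and $\sigma$ a matrix in $GL_n(R)$, $O_{2n}(R)$ or $U_{2n}(R,\Lambda)$. R.~Preusser proved that the elementary transvections describing the level of $\sigma$ are short products of elementary conjugates of $\sigma^{\pm1}$. We give a simpler proof of his three theorems, in which we compute with columns instead of matrices. The linear and orthogonal bounds are unchanged. The unitary bounds $160$, $320$, $480$, $960$ and $1600n+4004$ drop to $128$, $256$, $384$, $768$ and $1536n+1668$.
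\end{abstract}
\maketitle

\section{Introduction}
Let $R$ be a commutative ring, $n\geq 3$ and $\sigma\in GL_n(R)$. The Sandwich Classification Theorem implies that, for $i\neq j$ and $k\neq l$, the transvections $t_{kl}(\sigma_{ij})$ and $t_{kl}(\sigma_{ii}-\sigma_{jj})$ are products of $E_n(R)$-conjugates of $\sigma^{\pm1}$. Preusser \cite{P1} showed directly that $8$ and $24$ factors are enough, and obtained corresponding results for $O_{2n}(R)$ and for Bak's groups $U_{2n}(R,\Lambda)$. We reprove all three results, the last one with smaller bounds (Theorems \ref{thmGL}, \ref{thmO} and \ref{thmU}).

Nearly all the work in \cite{P1} lies in the unitary case. An off-diagonal entry is reached through three separate identities, each with four or five nested commutators. The value of a column is reached by writing out $2n\times 2n$ matrices. The method was carried over to other groups in \cite{P2,V}. It was recast as a simultaneous reduction of pairs of matrices in \cite{P3}, and \cite{P4} applies this form to unitary groups, again with separate chains of commutators.

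Our proof assigns a length to a \emph{column} $x$, namely the least number of elementary conjugates of $\sigma^{\pm1}$ whose product has first column $x$. Two facts then give all the entries of $\sigma$.
\begin{enumerate}[(a)]
\item If an elementary matrix $\tau$ fixes $x$, then the first column of $\tau$ is at most twice as long as $x$. This also works modulo an ideal (Lemma \ref{move}).
\item From a column with suitably placed zeros one can extract an entry (Lemma \ref{zeros}).
\end{enumerate}
The short computation in (b) replaces the three unitary identities and the orthogonal one. In the linear and orthogonal groups one application of (a) creates the zeros, and in the unitary group three applications do. The value of a column is then read off from the image of a single vector.

Several ingredients are taken from earlier work. Fixing a column by an elementary matrix is the device of Borevich and Vavilov that underlies the decomposition of unipotents \cite{SV}. Estimates like Lemma \ref{comm} are familiar for conjugation-invariant norms \cite{BIP}, and a double commutator is used in \cite[Section 6]{KLM} to extract transvections from matrices in $SL_n(R)$ with zero entries. From \cite{P1} we keep the commutator identity behind Lemma \ref{comm}, the reductions in Lemma \ref{rest}, the plan of extracting quadratic expressions first and applying the result to a commutator, and, in essence, the auxiliary transvections and the removal of a scalar factor in Theorem \ref{thmU}(v). In the linear and orthogonal cases, which were already short, our products are essentially Preusser's and only their verification is easier. For $GL_n(R)$ no shorter product exists in general (Remark \ref{sharp}). The proofs of the three theorems use nothing beyond the definitions. Only the corollaries quote the standard commutator formulas.

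Section \ref{notation} fixes notation and Section \ref{prelim} contains two general lemmas. Sections \ref{GL} and \ref{SGL} treat $GL_n(R)$. Section \ref{U} introduces the unitary and orthogonal groups together and proves (b). The orthogonal and unitary theorems are proved in Sections \ref{SO} and \ref{SU}.

\section{Notation}\label{notation}
Throughout, $R$ is a commutative ring with $1$ and $n\geq3$. In a group, ${}^hg=hgh^{-1}$ and $[g,h]=ghg^{-1}h^{-1}$. We write $e$ for the identity matrix, $e^{ij}$ for the matrix units and $e_i$ for the standard basis columns. The entries of a column $x$ are $x_i$. A matrix $\sigma$ has entries $\sigma_{ij}$, rows $\sigma_{i*}$ and columns $\sigma_{*j}$, and its inverse has entries $\sigma'_{ij}$. Congruences of columns and matrices are meant entrywise.

A ``product of $m$ factors'' may have fewer than $m$ factors. This is harmless: the products constructed in the theorems have an even number of factors and can be padded with copies of $\sigma\sigma^{-1}$.

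\section{Preliminaries}\label{prelim}
Let $E\subseteq G$ be groups of invertible matrices over $R$ and let $\sigma\in G$.

\begin{definition}
The matrices ${}^{\epsilon}\sigma^{\pm1}$ with $\epsilon\in E$ are the {\it elementary $\sigma$-conjugates}. For $g\in G$ let $\ell(g)$ be the least number of them with product $g$. For a column $x$ let
\[d(x):=\min\{\ell(\rho)\mid \rho\in G,\ \rho e_1=x\}.\]
The minimum of the empty set is $\infty$.
\end{definition}

For $g,g'\in G$ and $\epsilon\in E$ we have
\[\ell(gg')\leq\ell(g)+\ell(g'),\qquad \ell(g^{-1})=\ell({}^{\epsilon}g)=\ell(g),\qquad \ell([\epsilon,g])\leq2\ell(g).\]
Moreover $d(\sigma e_1)\leq 1$, and $d(\epsilon x)=d(x)$ if $\epsilon e_1=e_1$. Neither $\ell$ nor $d$ changes when $\sigma$ is replaced by ${}^{\epsilon}\sigma$.

\begin{lemma}\label{move}
Let $\tau\in E$, let $x$ be a column and let $J$ be an ideal.
\begin{enumerate}[(i)]
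\item If $\tau x=x$, then $d(\tau e_1)\leq2d(x)$.
\item If $\tau x\equiv x \bmod J$, then $d(x')\leq2d(x)$ for some $x'\equiv\tau e_1\bmod J$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\rho e_1=x$, then $[\tau,\rho^{-1}]e_1=\tau\rho^{-1}\tau^{-1}x\equiv\tau\rho^{-1}x=\tau e_1 \bmod J$. This gives (ii), and (i) is the case $J=0$.
\end{proof}

\begin{lemma}\label{comm}
If $a,g\in E$ and $\rho\in G$, then $\ell\bigl([a,g]^{-1}[a,\rho^{-1}g\rho]\bigr)\leq4\ell(\rho)$.
\end{lemma}
\begin{proof}
We have $\rho^{-1}g\rho=gk$ with $k=[g^{-1},\rho^{-1}]$, and $[a,g]^{-1}[a,gk]={}^g[a,k]$.
\end{proof}

\section{The general linear group $GL_n(R)$}\label{GL}
The {\it elementary subgroup} $E_n(R)$ is generated by the transvections $t_{ij}(c)=e+ce^{ij}$, where $i\neq j$ and $c\in R$. These are additive in $c$, and $[t_{ij}(b),t_{jk}(c)]=t_{ik}(bc)$ for distinct $i,j,k$.

The matrix $t_{ki}(1)t_{ik}(-1)t_{ki}(1)$ sends $e_i$ to $e_k$ and $e_k$ to $-e_i$, and fixes the other basis columns. For $j\neq i,k$, conjugation by it moves the positions $(i,j)$ and $(j,i)$ to $(k,j)$ and $(j,k)$. Since $n\geq3$, conjugation by $E_n(R)$ can therefore move an off-diagonal entry, or a transvection, to any off-diagonal position.

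For an ideal $I$, let $E_n(R,I)$ be the normal closure in $E_n(R)$ of the $t_{ij}(c)$ with $c\in I$. Let $C_n(R,I)$ consist of the invertible matrices that are scalar modulo $I$. The standard commutator formula \cite{Vas} states that $[C_n(R,I),E_n(R)]=E_n(R,I)$.

\section{Sandwich classification for $GL_n(R)$}\label{SGL}
Here $G=GL_n(R)$ and $E=E_n(R)$.

\begin{theorem}\label{thmGL}
For $\sigma\in GL_n(R)$, $i\neq j$ and $k\neq l$ we have
\begin{enumerate}[(i)]
\item $\ell(t_{kl}(\sigma_{ij}))\leq 8$,
\item $\ell(t_{kl}(\sigma_{ii}-\sigma_{jj}))\leq 24$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) It is enough to treat $t_{12}(\sigma_{21})$. The matrix $t_{31}(\sigma_{21})t_{32}(-\sigma_{11})$ fixes $\sigma e_1$. By Lemma \ref{move} its first column $x=e_1+e_3\sigma_{21}$ equals $\rho e_1$ for some $\rho$ with $\ell(\rho)\leq2$. Put $g:=e+xe_2^t=t_{12}(1)t_{32}(\sigma_{21})$. Since $\rho_{21}=0$, the matrix $\rho^{-1}g\rho=e+e_1\rho_{2*}$ commutes with $a:=t_{13}(1)$. By Lemma \ref{comm}, $[a,g]=t_{12}(\sigma_{21})$ has length at most $8$.

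(ii) Apply (i) to the three terms on the right of
\begin{equation}\label{diag}
\sigma_{ii}-\sigma_{jj}=({}^{t_{ji}(1)}\sigma)_{ji}-\sigma_{ji}+\sigma_{ij}.\qedhere
\end{equation}
\end{proof}

\begin{corollary}\label{corGL}
The subgroups $H\subseteq GL_n(R)$ normalized by $E_n(R)$ are exactly those with $E_n(R,I)\subseteq H\subseteq C_n(R,I)$ for some ideal $I$.
\end{corollary}
\begin{proof}
If $E$ normalizes $H$, then $I:=\{c\mid t_{12}(c)\in H\}$ is an ideal with $E_n(R,I)\subseteq H$. By the theorem every element of $H$ is scalar modulo $I$. Conversely, the two inclusions and the commutator formula give $[H,E]\subseteq E_n(R,I)\subseteq H$.
\end{proof}

\begin{remark}\label{sharp}
The number $8$ cannot be lowered. (This is not needed later.) Let $R$ be $\mathbb F_2[X_{ij}]$ modulo the square of the ideal of the $n^2$ variables, and let $\sigma=\sigma^{-1}=e+(X_{ij})$. Put $N:=e^{12}$. An expression of $t_{12}(\sigma_{21})$ with at most $7$ factors gives, after cancelling equal factors in pairs, a set $S\subseteq GL_n(\mathbb F_2)$ of at most $7$ elements with $\sum_{g\in S}gYg^{-1}=NYN$ for all matrices $Y$ over $\mathbb F_2$. Taking $Y=e$ shows that $S$ has even size. Hence
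\[N\otimes N+\sum_{g\in S}g\otimes g^{-1}=0\]
is a relation with an odd number $k\leq7$ of terms. Let its left and right factors span spaces of dimensions $p$ and $q$. Then $p+q\leq k$. Also $2^p,2^q>k$, as the factors on each side are distinct and nonzero. So $k=7$ and, by symmetry, we may take $p=3$. Thus $S=\{g_i,g_i+N\mid i=1,2,3\}$ with $g_1+g_2+g_3=0$. Expanding the left factors in the basis $N,g_1,g_2$ shows that $g_i^{-1}+(g_i+N)^{-1}=g_i^{-1}N(g_i+N)^{-1}$ does not depend on $i$. Then neither does the nonzero vector $v=g_i^{-1}e_1$ in its image. This gives the contradiction $0=(g_1+g_2+g_3)v=e_1$.
\end{remark}

\section{The groups $U_{2n}(R,\Lambda)$ and $O_{2n}(R)$}\label{U}
Our conventions are those of \cite{P1}; see \cite{BV} for background.

\subsection{Form rings and the hyperbolic unitary group}
Let $c\mapsto\bar c$ be an involution of $R$ and let $\lambda\bar\lambda=1$. Put $\tr(c):=c-\lambda\bar c$. A {\it form parameter} is an additive subgroup $\Lambda$ with $\tr(R)\subseteq\Lambda\subseteq\{y\mid y=-\lambda\bar y\}$ and $\bar c\Lambda c\subseteq\Lambda$ for all $c\in R$.

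Index the basis of $R^{2n}$ by $1,\dots,n,-n,\dots,-1$ and let $\epsilon(i)=\pm1$ be the sign of $i$. For $v,w\in R^{2n}$ set
\[|v|:=\sum_{i>0}\bar v_iv_{-i},\qquad h(v,w):=\sum_{i>0}(\bar v_iw_{-i}+\lambda\bar v_{-i}w_i),\]
and let $\tilde v$ be the row with $\tilde vw=h(v,w)$. Note that $h(w,v)=\lambda\overline{h(v,w)}$. One calls $|v|$ the {\it value} of $v$. If $|v|\in\Lambda$, then $v$ is {\it isotropic}, and in that case $h(v,v)=0$.

\begin{definition}
The {\it hyperbolic unitary group} $G=U_{2n}(R,\Lambda)$ consists of the invertible matrices that preserve $h$ and preserve values modulo $\Lambda$. For the trivial involution, $\lambda=1$ and $\Lambda=0$, it is the {\it orthogonal group} $O_{2n}(R)$.
\end{definition}

\subsection{The elementary subgroup}
For $i\neq\pm j$, $c\in R$ and $y\in\Lambda$ put
\[T_{ij}(c):=e+ce^{ij}-\lambda^{(\epsilon(j)-\epsilon(i))/2}\bar ce^{-j,-i},\qquad T_k(y):=e+e_k\bar\lambda y\tilde e_k.\]
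In \cite{P1} the matrix $T_k(y)$ is written $T_{k,-k}(\lambda^{-(\epsilon(k)+1)/2}y)$. These matrices generate the {\it elementary subgroup} $E=EU_{2n}(R,\Lambda)$, which in the orthogonal case is denoted by $EO_{2n}(R)$. They are additive in their arguments, and
\[T_{ij}(c)=T_{-j,-i}(-\lambda^{(\epsilon(j)-\epsilon(i))/2}\bar c),\qquad [T_{ij}(b),T_{jk}(c)]=T_{ik}(bc)\quad(i\neq\pm k).\]
The monomial matrix $P_{ki}:=T_{ki}(1)T_{ik}(-1)T_{ki}(1)$ sends $e_i$ to $e_k$ and fixes $e_j$ for $j\neq\pm i,\pm k$. As in Section \ref{GL}, conjugation by such matrices moves an entry at a position $(i,j)$ with $i\neq\pm j$, or a matrix $T_{ij}(c)$, to any other position of this kind. It also carries $T_i(y)$ to any $T_k(y)$.

We shall compute with the Eichler--Siegel--Dickson transformations
\[T(v,w):=e+w\bar\lambda\tilde v-v\tilde w,\qquad\text{so that}\quad T(v,w)x=x+w\bar\lambda h(v,x)-v\,h(w,x).\]
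Note that $T(e_{-j},e_ic)$ equals $T_{ij}(c)$ for $j>0$ and $T_{ij}(\bar\lambda c)$ for $j<0$. Also $T(e_k,e_kc)=T_k(\tr(c))$.

\begin{lemma}\label{esd}
We have
\begin{align}
{}^gT(v,w)&=T(gv,gw)\quad\text{for }g\in G,\tag{T1}\\
T(v,wc)&=T(w,-v\lambda\bar c),\tag{T2}\\
T(v,w)T(v,w')&=T(v,w+w')-v\bar\lambda h(w,w')\tilde v,\tag{T3}\\
T(e_k,w)&=T_k\bigl(|w|+\tr(w_k)\bigr)\prod_{i\neq\pm k}T(e_k,e_iw_i).\tag{T4}
\end{align}
In \textnormal{(T3)} we assume $h(v,v)=h(v,w)=h(v,w')=0$. In \textnormal{(T4)} we assume that $w$ is isotropic with $w_{-k}=0$, and the factors with $i>0$ come first.
\end{lemma}
\begin{proof}
(T1) holds because $\widetilde{gv}=\tilde vg^{-1}$. (T2) and (T3) follow by expanding the definition. For (T4) write $w=e_kw_k+w^++w^-$, where $w^+$ and $w^-$ collect the remaining coordinates of positive and of negative index. By (T3) the product over $i$ equals
\[T(e_k,w^+)T(e_k,w^-)=T(e_k,w^++w^-)-e_k\bar\lambda|w|\tilde e_k=T(e_k,w)-e_k\bar\lambda\bigl(|w|+\tr(w_k)\bigr)\tilde e_k.\]
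Multiplying this on the left by $T_k(y)$ adds $e_k\bar\lambda y\tilde e_k$.
\end{proof}

In particular $T(e_k,w)$ and $T(w,e_kc)$ lie in $E$ for $w$ as in (T4). By (T3), so does $T(v,w)$ whenever $v$ and $w$ are combinations of $e_{-1},\dots,e_{-n}$. Two special cases of (T1) and (T4) are
\begin{align}
{}^{T_{-3,1}(1)}T_{13}(c)&=T(e_{-3},e_1c+e_{-3}c)=T_{-3}(\tr(c))\,T_{13}(c),\label{long1}\\
{}^{T_{-1}(y)}T_{13}(c)&=T(e_{-3},e_1c+e_{-1}yc)=T_{-3}(\bar cyc)\,T_{13}(c)\,T_{-1,3}(yc).\label{long2}
\end{align}

\subsection{Extracting entries}
Fix $\sigma\in G$. For $c\in R$ put $\|c\|:=\sup_{r\in R}\ell(T_{12}(rc))$. The relations above give
\[\ell(T_{kl}(c))\leq\|c\|,\qquad\|b+c\|\leq\|b\|+\|c\|,\qquad\|rc\|\leq\|c\|,\qquad\|\bar c\|=\|c\|,\]
and \eqref{long1} and \eqref{long2} give
\begin{equation}\label{long}
\ell\bigl(T_k(\tr(c))\bigr)\leq2\|c\|,\qquad\ell\bigl(T_k(\bar cyc)\bigr)\leq3\|c\|\quad(y\in\Lambda).
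\end{equation}

\begin{lemma}\label{zeros}
Let $1,i,j$ have distinct absolute values and let $x$ be a column with $x_{-1}=x_j=0$. Then $\|x_i\|\leq8d(x)$. If $\Lambda=0$, then $\|x_i\|\leq4d(x)$.
\end{lemma}
\begin{proof}
Let $r\in R$ and $a:=T_{1i}(r)$. If $v_{-1}=0$, then $av=v+e_1rv_i$. In particular $a$ fixes $e_k$ for $k\in\{1,-j\}$. For these $k$ and isotropic $v$ with $v_{-1}=v_{-k}=0$, (T1) and (T3) give
\begin{equation}\label{key}
[a,T(e_k,v)]=T(e_k,av)T(e_k,-v)=T(e_k,e_1rv_i).
\end{equation}
Let $x=\rho e_1$ with $\rho\in G$, and put $g:=T(e_{-j},x)\in E$. Then $\rho^{-1}g\rho=T(e_1,v)$, where $v=-\rho^{-1}e_{-j}\lambda$ is isotropic and orthogonal to $e_1$. So \eqref{key} applies to both matrices. It gives $[a,g]=T_{1j}(c)$ with $c=rx_i$ or $c=\bar\lambda rx_i$ according to the sign of $j$, and $[a,\rho^{-1}g\rho]=T_1(y)$ with $y\in\Lambda$. By Lemma \ref{comm},
\[\ell\bigl(T_{1j}(-c)T_1(y)\bigr)\leq4\ell(\rho).\]
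If $\Lambda=0$, then $y=0$ and we are done. In general $T_{ji}(1)$ fixes $e_1$ and hence commutes with $T_1(y)$. So $[T_{1j}(-c)T_1(y),T_{ji}(1)]=T_{1i}(-c)$, and this has length at most $8\ell(\rho)$.
\end{proof}

\begin{lemma}\label{rest}
Suppose that $\|({}^{g}\sigma)_{21}\|\leq m$ for all $g\in E$. Then, for $i\neq\pm j$,
\[\|\sigma_{ij}\|\leq m,\quad\|\sigma_{i,-i}\|\leq2m,\quad\|\sigma_{ii}-\sigma_{jj}\|\leq3m,\quad\|\sigma_{ii}-\sigma_{-i,-i}\|\leq6m.\]
\end{lemma}
\begin{proof}
Moving $(i,j)$ to $(2,1)$ gives the first bound, for every $E$-conjugate of $\sigma$. The second follows from $\sigma_{i,-i}=({}^{T_{ji}(1)}\sigma)_{j,-i}-\sigma_{j,-i}$, and the third from \eqref{diag} with $T_{ji}(1)$ in place of $t_{ji}(1)$. For the fourth, add $\sigma_{ii}-\sigma_{jj}$ and $\sigma_{jj}-\sigma_{-i,-i}$.
\end{proof}

\subsection{Congruence subgroups}
This subsection is needed only for the corollaries. A {\it form ideal} $(I,\Gamma)$ consists of an ideal $I=\bar I$ and an additive subgroup $\Gamma\subseteq I\cap\Lambda$ that contains $\tr(I)$, all $\bar c\Lambda c$ with $c\in I$, and all $\bar c\Gamma c$ with $c\in R$. We suppress $n$, $R$ and $\Lambda$ in the names of the following groups.
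\begin{itemize}
\item $EU(I,\Gamma)$ is the normal closure in $E$ of the $T_{ij}(c)$ with $c\in I$ and the $T_k(y)$ with $y\in\Gamma$.
\item $U(I,\Gamma)$ consists of the $g\in G$ with $g\equiv e\bmod I$ and $|g_{*j}|\in\Gamma$ for all $j$.
\item $CU(I,\Gamma)$ consists of the $g\in G$ with $[g,E]\subseteq U(I,\Gamma)$.
\end{itemize}
By \cite[Theorem 1.1]{BV}, the group $EU(I,\Gamma)$ is normal in $G$ and contains $[U(I,\Gamma),E]$. As $E$ is perfect, the three subgroups lemma yields
\begin{equation}\label{scf}
[CU(I,\Gamma),E]\subseteq EU(I,\Gamma).
\end{equation}
In the orthogonal case $EO_{2n}(R,I):=EU(I,0)$, and $CO_{2n}(R,I)$ is the preimage of the center of $O_{2n}(R/I)$. Thus $CO_{2n}(R,I)\subseteq CU(I,0)$.

\section{Sandwich classification for $O_{2n}(R)$}\label{SO}
Here $G=O_{2n}(R)$ and $E=EO_{2n}(R)$.

\begin{theorem}\label{thmO}
For $\sigma\in O_{2n}(R)$, $i\neq\pm j$ and $k\neq\pm l$ we have
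\begin{enumerate}[(i)]
\item $\ell(T_{kl}(\sigma_{ij}))\leq8$,
\item $\ell(T_{kl}(\sigma_{i,-i}))\leq16$,
\item $\ell(T_{kl}(\sigma_{ii}-\sigma_{jj}))\leq24$,
\item $\ell(T_{kl}(\sigma_{ii}-\sigma_{-i,-i}))\leq48$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $u:=\sigma e_1$ and $\tau:=T_{-3,1}(u_2)T_{-1,2}(u_3)T_{-2,3}(u_1)$. Applied to a column $v$, this matrix adds the cross product $(v_1,v_2,v_3)\times(u_1,u_2,u_3)$ to $(v_{-1},v_{-2},v_{-3})$. So it fixes $u$, and $\tau e_1=e_1+e_{-3}u_2-e_{-2}u_3$ satisfies $d(\tau e_1)\leq2$. This column vanishes at $-1$ and $2$, so $\|u_2\|\leq8$ by Lemma \ref{zeros}. Since $\sigma$ was arbitrary, Lemma \ref{rest} applies with $m=8$.
\end{proof}

\begin{corollary}
The subgroups $H\subseteq O_{2n}(R)$ normalized by $EO_{2n}(R)$ are exactly those with $EO_{2n}(R,I)\subseteq H\subseteq CO_{2n}(R,I)$ for some ideal $I$.
\end{corollary}
\begin{proof}
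Argue as for Corollary \ref{corGL}, using Theorem \ref{thmO} and \eqref{scf}.
\end{proof}

\section{Sandwich classification for $U_{2n}(R,\Lambda)$}\label{SU}
Here $G=U_{2n}(R,\Lambda)$ and $E=EU_{2n}(R,\Lambda)$.

\begin{theorem}\label{thmU}
For $\sigma\in U_{2n}(R,\Lambda)$, $i\neq\pm j$ and $k\neq\pm l$ we have
\begin{enumerate}[(i)]
\item $\ell(T_{kl}(\sigma_{ij}))\leq128$,
\item $\ell(T_{kl}(\sigma_{i,-i}))\leq256$,
\item $\ell(T_{kl}(\sigma_{ii}-\sigma_{jj}))\leq384$,
\item $\ell(T_{kl}(\sigma_{ii}-\sigma_{-i,-i}))\leq768$,
\item $\ell(T_k(|\sigma_{*j}|))\leq1536n+1668$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i)--(iv) We use Lemma \ref{move} three times. For a column $x$ and indices $1,p,q$ of distinct absolute values, consider the analogue
\[\tau_{pq}(x):=T_{-q,1}(x_p)T_{-q,p}(-x_1)\]
of the matrix used for $GL_n(R)$. By the definition of the $T_{ij}$,
\begin{equation}\label{tau}
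\tau_{pq}(x)e_1=e_1+e_{-q}x_p,\qquad\tau_{pq}(x)x=x+e_{-p}\mu\bar x_1x_q-e_{-1}\nu\bar x_px_q,
\end{equation}
where $\mu$ and $\nu$ are powers of $\lambda$.

\medskip\noindent
\underline{step 1} {\it If $x_q=0$, then $\|x_p\|\leq16d(x)$.}

In this case $\tau_{pq}(x)$ fixes $x$, so $d(e_1+e_{-q}x_p)\leq2d(x)$. The column $e_1+e_{-q}x_p$ vanishes at $-1$ and $p$, and Lemma \ref{zeros} applies.

\medskip\noindent
\underline{step 2} {\it For any column $x$, every $c$ in the ideal $Q(x):=R\bar x_1x_3+Rx_2\bar x_3$ satisfies $\|c\|\leq32d(x)$.}

For $a,b\in R$ the columns
\[v:=e_{-1}\bar x_2-e_{-2}\bar x_1,\qquad w:=(e_{-1}a+e_{-2}b)\bar x_3-e_{-3}(a\bar x_1+b\bar x_2)\]
are orthogonal to $x$. Hence $T(v,w)\in E$ fixes $x$, and its first column $x'=e_1+wx_2-v\lambda\bar ax_3$ satisfies $d(x')\leq2d(x)$. Now $x'_3=0$, while $x'_{-2}=\lambda\bar a\bar x_1x_3+bx_2\bar x_3$ is an arbitrary element of $Q(x)$. Apply step 1 to $x'$.

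\medskip\noindent
\underline{step 3} Let $u:=\sigma e_1$ and $J:=Q(u)+\overline{Q(u)}$. By step 2, $\|c\|\leq64$ for all $c\in J$. By \eqref{tau}, $\tau_{23}(u)$ fixes $u$ modulo $J$. So Lemma \ref{move}(ii) gives a column $x'\equiv e_1+e_{-3}u_2\bmod J$ with $d(x')\leq2$. Then $x:=P_{32}P_{2,-3}x'$ satisfies $d(x)\leq2$ and $x\equiv e_1+e_3u_2\bmod J$. As $J=\bar J$, we get $u_2-\bar x_1x_3\in J$, and step 2 gives
\[\|u_2\|\leq\|\bar x_1x_3\|+64\leq128.\]
Since $\sigma$ was arbitrary, (i)--(iv) follow from Lemma \ref{rest} with $m=128$.

\medskip\noindent
(v) We keep $m=128$ and use the bounds of Lemma \ref{rest} freely. Choose a monomial $\pi\in E$ with $\pi e_1=e_j$ and replace $\sigma$ by $\pi^{-1}\sigma\pi$. With $u:=\sigma e_1$, we then have to bound $\ell(T_k(|\pi u|))$. Put $r:=\sigma'_{11}$ and $s:=ru_1$.

\medskip\noindent
\underline{step 1} {\it We construct a short $\rho$ that fixes $e_{-3}$.} Let
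\[w:=(e_{-2}\bar u_1-e_{-1}\bar u_2)\bar r,\qquad\phi(v):=\bar\lambda h(w,v)=r(u_1v_2-u_2v_1).\]
Then $\phi(u)=\phi(w)=0$ and $\phi(e_2)=s$. In particular $\sigma^{-1}w$ is isotropic and orthogonal to $e_1$. Put
\[\xi:=T(\sigma^{-1}w,e_1)\in E,\qquad\eta:={}^{\sigma}\xi=T(w,u),\qquad\delta:=T(w,-e_3u_3).\]
These matrices act by
\begin{align*}
\xi e_p&=e_p+e_1\phi(\sigma e_p)\qquad(p\neq-1),\\
\eta v&=v+u\phi(v)-w\,h(u,v),\\
\delta v&=v-e_3u_3\phi(v)+w\bar u_3v_{-3}.
\end{align*}
Thus $\delta\eta e_{-3}=\delta(e_{-3}-w\bar u_3)=e_{-3}$, and therefore
\[\rho:=\delta\cdot\eta\xi^{-1}\cdot T_{1,-3}(\phi(\sigma e_{-3}))\]
fixes $e_{-3}$. By (T2) and (T4), $\delta$ is a product of two matrices $T_{pq}(c)$ with $c\in R\bar u_3$. Further $\eta\xi^{-1}=[\sigma,\xi]$ and $\phi(\sigma e_{-3})\in R\sigma_{2,-3}+Ru_2$. Hence $\ell(\rho)\leq4m+2$.

\medskip\noindent
\underline{step 2} {\it We apply $\rho$ to $x:=\xi e_2=e_2+e_1\phi(\sigma e_2)$.} The last factor of $\rho$ fixes $x$, so
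\[z:=\rho x=\delta\eta e_2=e_2+(u-e_3u_3)s+wt,\qquad\text{where }t:=\bar u_3u_{-3}s-\lambda\bar u_{-2}.\]
Since $w_{-2}=\bar s$ and $\bar u_1w_{-1}+\bar u_2w_{-2}=0$, we have
\begin{equation}\label{value}
|z|=u_{-2}s+\bar st+\bar s(|u|-\bar u_3u_{-3})s=\bar s|u|s+\tr(u_{-2}s).
\end{equation}
Let $g:=T(e_{-3},x)=T_{13}(x_1)T_{23}(x_2)$ and $y:=|z|+\tr(z_{-3})$. By (T1) and (T4),
\[[g^{-1},\rho]=g^{-1}T(e_{-3},z)=T_{-3}(y)\prod_{p\neq\pm3}T_{p3}(z_p-x_p).\]
The left side has length at most $8m+4$. The arguments on the right are bounded as follows.
\[\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c}
p&z_p-x_p&\text{bound for }\|z_p-x_p\|\\\hline
1&s(\sigma_{11}-\sigma_{22})+ru_2\sigma_{12}&4m\\
2,\ \pm4,\dots,\pm n&u_ps&m\\
-2&u_{-2}s+\bar st&3m\\
-1&u_{-1}s-\bar u_2\bar rt&3m
\end{array}\]
These bounds add up to $(2n+5)m$. Hence $\ell(T_k(y))\leq(2n+13)m+4$.

\medskip\noindent
\underline{step 3} {\it We compare $y$ with $|\pi u|$.} Let $I$ be the ideal generated by the $u_p$ with $p\neq1$. Then $\|c\|\leq2nm$ for all $c\in I$, and $\gamma:=s-1$ lies in $I$ because $\sum_p\sigma'_{1p}u_p=1$. As $|u|=-\lambda\overline{|u|}$, we have $\bar s|u|s=|u|+\bar\gamma|u|\gamma+\tr(|u|\gamma)$. So \eqref{value} gives
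\[y\in|u|+\bar\gamma|u|\gamma+\tr(I).\]
For $p>0$ the matrix $\pi$ maps $e_p,e_{-p}$ to some $e_qa,e_{-q}b$ with $h(e_qa,e_{-q}b)=1$. Thus, on passing from $|u|$ to $|\pi u|$, the summand $c_p=\bar u_pu_{-p}\in I$ is unchanged if $q>0$ and becomes $\lambda\bar c_p=c_p-\tr(c_p)$ if $q<0$. Consequently $|\pi u|=y-\bar\gamma|u|\gamma+\tr(c)$ for some $c\in I$. By \eqref{long},
\[\ell(T_k(|\pi u|))\leq(2n+13)m+4+(3+2)\cdot2nm=1536n+1668.\qedhere\]
\end{proof}

\begin{corollary}
The subgroups $H\subseteq U_{2n}(R,\Lambda)$ normalized by $EU_{2n}(R,\Lambda)$ are exactly those with $EU(I,\Gamma)\subseteq H\subseteq CU(I,\Gamma)$ for some form ideal $(I,\Gamma)$.
\end{corollary}
\begin{proof}
Let $E$ normalize $H$. Put $I:=\{c\mid T_{12}(c)\in H\}$ and $\Gamma:=\{y\in\Lambda\mid T_{-1}(y)\in H\}$. Then $I=\bar I$ is an ideal, and part (ii) of the theorem, applied to $T_{-1}(y)$, shows that $\Gamma\subseteq I$. By \eqref{long1} and \eqref{long2}, $(I,\Gamma)$ is a form ideal, and $EU(I,\Gamma)\subseteq H$. Let $\sigma\in H$ and $g\in E$. By (i)--(iv), $\sigma$ is scalar modulo $I$, so $[\sigma,g]\equiv e\bmod I$. By (v), the columns of $[\sigma,g]\in H$ have values in $\Gamma$. Hence $\sigma\in CU(I,\Gamma)$. The converse follows from \eqref{scf}.
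\end{proof}

\end{document}
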